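\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\Db{\overline{D}}
\def\LD{\mathcal{D}}
\def\dist{\operatorname{dist}}
\def\diam{\operatorname{diam}}
\def\re{\operatorname{Re}}
\begin{document}
\title[Spherical derivatives along orbits]{Sharp growth rates for spherical derivatives along orbits of entire functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
For an arbitrary transcendental entire function $f$ we construct orbits along which the
spherical derivatives $(f^n)^\#(z)$ of the iterates satisfy a lower bound that depends only on
the maximum modulus. The estimate contains the lower bounds of Bergweiler, Yao and Zheng for
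these derivatives and answers two of their questions. In particular, escaping points with
infinite Lyapunov exponent are dense in the Julia set, and the inequality
$\liminf_{n\to\infty} n^{-1}\log\log (f^n)^\#(z)\geq\log(1+\lambda)$, with $\lambda$ the lower order,
holds on a dense subset without any hypothesis on singularities.
We also determine exactly which growth rates are guaranteed when $\log M(r,f)$ is at least a constant multiple of~$r^\rho$.
\end{abstract}
\maketitle

\section{Introduction and results}\label{intro}
Let $f$ be a transcendental entire function with iterates $f^n$. We write $J(f)$ for its Julia set and
$I(f)=\{z\in\C\colon f^n(z)\to\infty\}$ for its escaping set. The expansion of $f$ on $J(f)$ is
measured by the spherical derivatives
\[
(f^n)^\#(z)=\frac{|(f^n)'(z)|}{1+|f^n(z)|^2}
\]
and by the \emph{lower Lyapunov exponent}
\[
\underline{\chi}(f,z)=\liminf_{n\to\infty}\frac1n\log (f^n)^\#(z),
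\]
which is denoted by $\chi(f,z)$ when the limit exists. We ask how much expansion is forced by the growth of
$M(r,f)=\max_{|z|=r}|f(z)|$. The $n$-th iterate of $r\mapsto M(r,f)$ is denoted by $M^n(r,f)$, and
\[
\lambda(f)=\liminf_{r\to\infty}\frac{\log\log M(r,f)}{\log r}
\]
is the lower order of~$f$.

Bergweiler, Yao and Zheng~\cite[Theorem~1.1]{BYZ} proved that for an open set $U$ meeting $J(f)$ and for $R>0$
there is an $m\in\N$ with
\begin{equation}\label{old1}
\sup_{z\in U}\,(f^n)^\#(z)\geq\log M^{n-m}(R,f)
\end{equation}
for large~$n$. Here the point where the derivative is large depends on~$n$. For a fixed point $z$ of the plane they obtained two
results. First, $\chi(f,z)=\infty$ on a dense subset of $J(f)$ \cite[Theorem~1.4]{BYZ}. Second,
if $f$ has a logarithmic singularity over~$\infty$, then
\begin{equation}\label{old2}
\liminf_{n\to\infty}\frac1n\log\log (f^n)^\#(z)\geq\log(1+\lambda(f))
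\end{equation}
on a dense subset of $J(f)$ \cite[Theorem~1.5]{BYZ}. They suggested that for general $f$ there should also be a pointwise bound in terms of
the maximum modulus \cite[Section~1]{BYZ}, and they asked whether $I(f)$ always contains a point with $\chi(f,z)=\infty$
\cite[Remark~7.1]{BYZ}.

Our main result is a version of~\eqref{old1} in which one point serves for all times in an arbitrarily prescribed sequence.

\begin{theorem}\label{main}
There is an absolute constant $c\in(0,1)$ with the following property.
Let $f$ be a transcendental entire function and let $U$ be an open set meeting $J(f)$.
Then for every sufficiently large $R$ there exists $m\in\N$ such that the following holds.

Let $(p_k)_{k\geq0}$ be any sequence of positive integers, put $n_k=m+p_0+\dots+p_{k-1}$, and let $(r_k)_{k\geq 0}$ be any sequence with
\begin{equation}\label{adm}
r_0=R\quad\text{and}\quad R\leq r_{k+1}\leq M^{p_k}(cr_k,f)^c .
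\end{equation}
Then there exists $z\in U\cap J(f)$ such that $|f^{n_k}(z)|\leq r_k$ and
\begin{equation}\label{mainineq}
(f^{n_k})^\#(z)\geq\frac1{r_k}\prod_{j=0}^{k-1}\frac{c\log M^{p_j}(cr_j,f)}{\log r_j}
\end{equation}
for all $k\geq 0$. If $r_k\to\infty$, then $z$ can be chosen such that $f^{n_k}(z)\to\infty$.
\end{theorem}

The case $k=1$, $p_0=n-m$, $r_1=R$ already gives~\eqref{old1}; see~\eqref{k1} below.
At the other extreme, the choice $p_k=1$ for all $k$ controls every iterate from the $m$-th on.
In this case the form of~\eqref{mainineq} is optimal apart from the constant~$c$; see Remark~\ref{rem}.
This choice answers both questions above. With $c$ as in Theorem~\ref{main}, put
\begin{equation}\label{Phi}
\Phi(r)=\frac{c\log M(cr,f)}{\log r}\quad\text{and}\quad\Psi(r)=r\sqrt{\Phi(r)}
\end{equation}
for large~$r$. Since $f$ is transcendental, $\Phi(r)\to\infty$ as $r\to\infty$.

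\begin{theorem}\label{general}
Let $f$ be a transcendental entire function, let $U$ be an open set meeting $J(f)$ and let $R$ be sufficiently large.
Then there exist $z\in U\cap J(f)\cap I(f)$ and $m\in\N$ such that
\[
(f^n)^\#(z)\geq\Psi^{n-m}(R)
\]
for large~$n$. In particular, the points $z\in I(f)$ with $\chi(f,z)=\infty$ form a dense subset of $J(f)$.
\end{theorem}

The logarithmic singularity is not needed for~\eqref{old2}.

\begin{theorem}\label{order}
For every transcendental entire function $f$, the points $z\in I(f)$ which satisfy $\chi(f,z)=\infty$ and~\eqref{old2} form a dense subset of $J(f)$.
\end{theorem}

This covers all lower orders in $[0,\infty]$, whereas a logarithmic singularity over $\infty$ forces $\lambda(f)\geq1/2$.
More precise growth assumptions give more precise conclusions.

\begin{theorem}\label{series}
Let $0<\rho<\infty$ and let $f$ be an entire function with
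\begin{equation}\label{type}
\liminf_{r\to\infty}\frac{\log M(r,f)}{r^\rho}>0 .
\end{equation}
Let $(y_n)$ be a sequence of non-negative numbers such that
\begin{equation}\label{sum}
\sum_{n=1}^\infty\frac{y_n}{(1+\rho)^n}<\infty .
\end{equation}
Then the points $z\in J(f)\cap I(f)$ with $\log (f^n)^\#(z)\geq y_n$ for all large $n$ are dense in $J(f)$.
\end{theorem}

\begin{theorem}\label{slow}
Let $1<\alpha<\infty$ and let $f$ be an entire function with
\begin{equation}\label{logtype}
\liminf_{r\to\infty}\frac{\log M(r,f)}{(\log r)^\alpha}>0 .
\end{equation}
Then the points $z\in J(f)\cap I(f)$ with
\[
\liminf_{n\to\infty}\frac{\log (f^n)^\#(z)}{n\log n}\geq\alpha-1
\]
are dense in $J(f)$.
\end{theorem}

The right hand side of~\eqref{old1} cannot be increased in general, except for the value of~$m$. Indeed, for $f(z)=e^z$ and $|z|\leq R-1$,
Cauchy's estimate gives $(f^n)^\#(z)\leq\log M^{n+1}(R,f)$. However, a typical point of $J(f)$ comes close to this bound infinitely often.

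\begin{corollary}\label{generic}
Let $f$ be a transcendental entire function, let $R>0$ and let $(m_n)$ be a sequence of integers with $0\leq m_n<n$ and $m_n\to\infty$.
Then the points $z\in J(f)$ with $(f^n)^\#(z)\geq\log M^{n-m_n}(R,f)$ for infinitely many $n$ form a residual subset of $J(f)$.
\end{corollary}

The last two theorems show that these results are best possible.

\begin{theorem}\label{ex1}
For every $\rho\in(0,\infty)$ there is an entire function $f$, with $r^{-\rho}\log M(r,f)$ between two positive constants for $r\geq1$,
which has the following properties.
\begin{itemize}
\item[(a)] If $\underline\chi(f,z)>-\infty$, then $\sum_{n=1}^\infty(1+\rho)^{-n}\log^+(f^n)^\#(z)<\infty$.
\item[(b)] If $z\in\C$, $m\in\N$ and $M^n(R,f)\to\infty$, then $(f^n)^\#(z)<\log M^{n-m}(R,f)$ for all large~$n$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{ex2}
For every $\alpha\in(1,\infty)$ there is an entire function $f$ satisfying~\eqref{logtype} such that
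\[
\liminf_{n\to\infty}\frac{\log (f^n)^\#(z)}{n\log n}\leq\alpha-1\quad\text{for all}\ z\in\C .
\]
\end{theorem}

Thus the conclusion of Theorem~\ref{series} holds for all $f$ satisfying~\eqref{type} if and only if the series~\eqref{sum} converges,
and $(m_n)$ cannot be taken bounded in Corollary~\ref{generic}. It also follows that~\eqref{old2} is sharp for every finite lower order.
For lower orders at least $1/2$ this was shown in~\cite[Theorem~1.6]{BYZ} by means of Mittag-Leffler functions.

For functions with a logarithmic singularity, a product estimate similar to~\eqref{mainineq} with $p_k=1$ is given in~\cite[Lemma~6.3]{BYZ}.
It rests on univalent inverse branches near~$\infty$, which need not exist in general. Bergweiler and Liu~\cite{BL} combined Harnack's inequality with
the Ahlfors islands theorem to bound multipliers of periodic points from below, under a condition on the minimum modulus.
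Our proof uses a similar combination, but pulls back triples of points instead of disks.
To do without hypotheses on $f$ we have to allow triples of arbitrarily degenerate shape. The two main tools are
a three-value theorem which is uniform in the shape of the triple (Lemma~\ref{three}) and a result which finds three separated disks where a
function is both small and large (Lemma~\ref{disks}). Escaping points in $J(f)$ with prescribed upper bounds for $|f^n(z)|$, without estimates of the
derivative, were constructed by Rippon and Stallard~\cite{RS}.

\section{Background from iteration and function theory}\label{prelim}
General references for the dynamics of entire functions are~\cite{B93,BR}. We use that $J(f)$ is infinite and completely invariant,
and Baker's theorem~\cite{Baker} that the repelling periodic points are dense in $J(f)$.
Open and closed disks are written $D(a,r)$ and $\Db(a,r)$.

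\begin{lemma}\label{maxmod}
Let $f$ be a transcendental entire function. There exists $R_1>1$ such that, for all $p\in\N$,
\[
r\leq M^p(r,f)\leq M(2r,f^p)\quad\text{for}\ r\geq R_1
\]
and $\log M^p(r,f)/\log r$ is non-decreasing for $r\geq R_1$.
\end{lemma}

For the upper bound see~\cite[Lemma~2.3]{BYZ}. The other assertions hold for $p=1$ because $\log M(r,f)$ is convex in $\log r$ and
$\log M(r,f)/\log r\to\infty$, and they follow for all $p$ by induction. Also, $M(r,f^p)\leq M^p(r,f)$ by the maximum principle.

The next lemma is a form of~\cite[Lemma~3.1]{BYZ}, whose proof goes back to~\cite{BE}.

\begin{lemma}\label{gradient}
Let $h$ be entire and $N,\tau>0$. If $|h(a)|\leq1$ and $\max_{\Db(a,\tau)}|h|\geq e^N$, then there exists $b\in D(a,3\tau)$ with
$h^\#(b)\geq N/(6\tau)$.
\end{lemma}

Indeed, the cited lemma says that if $|h(a)|\leq 1$ and $|h'|\leq L$ at all points of $D(a,r)$ where $|h|=1$, then $|h(z)|\leq\exp(2L|z-a|)$ in $D(a,r/2)$.
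This conclusion fails for $r=3\tau$ and $L=N/(3\tau)$.

A value $w\in\C$ is \emph{totally ramified} for an entire function $G$ if $G-w$ has no simple zeros.
Nevanlinna's deficiency relation~\cite[Chapter~2]{Hayman} gives the following.

\begin{lemma}\label{nev}
A non-constant entire function has at most two totally ramified values in~$\C$. If it omits a value in $\C$, then no other value in $\C$ is totally ramified.
\end{lemma}

Finally, let $h$ be entire and let $\nu=\Delta u/(2\pi)$ be the Riesz measure of the subharmonic function $u=\log^+|h|$. It is supported on $\{|h|=1\}$.
The mean of $u$ over the circle $|z|=r$ is the Nevanlinna characteristic $T(r,h)$, and $\log^+M(r/2,h)\leq3T(r,h)$; see~\cite[Chapter~1]{Hayman}.
Jensen's formula for subharmonic functions gives
\begin{equation}\label{jensen1}
T(s,h)=T(t,h)+\int\log^+\frac{s}{\max\{t,|z|\}}\,d\nu(z)\quad\text{for}\ 0<t\leq s .
\end{equation}
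Applied with center $a$, and combined with the sub-mean inequality, it shows that
\begin{equation}\label{jensen2}
\nu(\Db(a,t))\log\frac st\leq\max_{\Db(a,s)}u-u(a)\leq \max_{\Db(a,s)}u\quad\text{for}\ 0<t\leq s .
\end{equation}

\section{Proof of Theorem~\ref{main}}\label{proofmain}
A \emph{triple} is a set $W$ of three distinct complex numbers. For $w\in W$ we put
\[
\sigma(w,W)=\dist(w,W\setminus\{w\}).
\]
For a fixed triple, the following lemma is a version of Lappan's theorem~\cite{Lappan}; see~\cite[Lemma~2]{BE}.
What matters here is that the constant does not depend on~$W$. The proof uses Zalcman's rescaling~\cite{Zalcman}. When two of the values collide we use a
residue computation, similar in spirit to one used for polynomials by Eremenko and Levin~\cite{EL}.

\begin{lemma}\label{three}
There is an absolute constant $K\geq1$ with the following property. Let $g$ be entire, let $W$ be a triple, let $w_0\in W$ and put
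$h=(g-w_0)/\diam W$. If $b\in\C$ and $\tau h^\#(b)\geq K$, then there exists $z\in D(b,\tau)$ such that
\[
g(z)\in W\quad\text{and}\quad|g'(z)|\geq\frac{h^\#(b)}{K}\,\sigma(g(z),W).
\]
\end{lemma}

\begin{proof}
By affine changes of variable we may assume that $b=0$, $\tau=1$, $w_0=0$ and $\diam W=1$, so that $h=g$.
If the lemma is false, there are entire functions $g_n$ and triples $W_n=\{w_{n,1},w_{n,2},w_{n,3}\}$ of diameter $1$ containing $0$ such that
$g_n^\#(0)\geq n$ and
\[
|g_n'(z)|\leq\frac{g_n^\#(0)}{n}\,\sigma(g_n(z),W_n)\quad\text{if}\ |z|<1\ \text{and}\ g_n(z)\in W_n .
\]
Let $(1-|z|)g_n^\#(z)$ attain its maximum $\Lambda_n$ over the unit disk at~$b_n$. Then $g_n^\#(b_n)\geq\Lambda_n\geq g_n^\#(0)\geq n$. The functions
\[
G_n(\zeta)=g_n\!\left(b_n+\frac{\zeta}{g_n^\#(b_n)}\right),\quad|\zeta|<\Lambda_n,
\]
satisfy $G_n^\#(0)=1$, $G_n^\#(\zeta)\leq(1-|\zeta|/\Lambda_n)^{-1}$ and
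\begin{equation}\label{small}
|G_n'(\zeta)|\leq\frac1n\,\sigma(G_n(\zeta),W_n)\leq\frac1n\quad\text{if}\ G_n(\zeta)\in W_n .
\end{equation}
By Marty's theorem we may assume that $G_n$ converges locally uniformly to a non-constant entire function~$G$. We may also assume that $w_{n,i}\to w_i$ for $i=1,2,3$.
By~\eqref{small} and Hurwitz's theorem, each $w_i$ is totally ramified for~$G$. So the $w_i$ are not distinct, by Lemma~\ref{nev}.
Since they form a set of diameter~$1$, we may assume that $w_1=w_2\neq w_3$. By Lemma~\ref{nev} again, $G-w_1$ has a zero $\zeta_0$, say of multiplicity~$q$.

Choose $\eta\in(0,1]$ such that $G-w_1$ has no other zero in $\Db(\zeta_0,\eta)$. As $n\to\infty$,
\begin{equation}\label{residue}
\frac1{2\pi i}\int_{|\zeta-\zeta_0|=\eta}\frac{(\zeta-\zeta_0)\,G_n'(\zeta)^2}{(G_n(\zeta)-w_{n,1})(G_n(\zeta)-w_{n,2})}\,d\zeta\to q^2,
\end{equation}
because $q^2$ is the residue of $(\zeta-\zeta_0)G'(\zeta)^2/(G(\zeta)-w_1)^2$ at~$\zeta_0$.
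The integrand in~\eqref{residue} is holomorphic at the multiple $w_{n,1}$-points and $w_{n,2}$-points of~$G_n$.
For large $n$ there are at most $2q$ simple ones in $D(\zeta_0,\eta)$. At such a point $\zeta$ the residue has modulus
\[
\frac{|\zeta-\zeta_0|\,|G_n'(\zeta)|}{|w_{n,1}-w_{n,2}|}\leq\frac1n
\]
by~\eqref{small}. Hence the left hand side of~\eqref{residue} tends to~$0$, a contradiction.
\end{proof}

Next we find three separated disks to which Lemma~\ref{gradient} applies. The lower bound for the radii in~(b) will account for the factor $1/r_k$ in~\eqref{mainineq}.

\begin{lemma}\label{disks}
There is an absolute constant $C_1$ with the following property. Let $h$ be a non-constant entire function and let $\nu$ be the Riesz measure of $u=\log^+|h|$.
Suppose that $N,t>0$, $r\geq et$, $\nu(\Db(0,t))\leq N$ and
\begin{equation}\label{large}
T(r,h)>C_1\left(T(t,h)+N\log\frac rt\right).
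\end{equation}
Then there are points $a_1,a_2,a_3$ and radii $\tau_1,\tau_2,\tau_3$ such that
\begin{itemize}
\item[(a)] $|h(a_i)|\leq1$ and $\max_{\Db(a_i,\tau_i)}|h|\geq e^N$;
\item[(b)] $t/60\leq|a_i|\leq9r$ and $10^{-6}|a_i|^2/r\leq\tau_i\leq|a_i|/10$;
\item[(c)] $|a_i-a_j|\geq10\max\{\tau_i,\tau_j\}$ for $i\neq j$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider the compact set $E=\{a\colon u(a)=0,\ t/60\leq|a|\leq9r\}$ and the continuous function
\[
\tau(a)=\max\left\{\dist(a,\{u\geq N\}),\ 10^{-6}\frac{|a|^2}{r}\right\}.
\]
We claim that for every set $X$ of at most three points with $0\in X$ the compact set
\[
E(X)=\{a\in E\colon\dist(a,X)\geq10\tau(a)\}
\]
is non-empty. Granting this, choose $a_1$, $a_2$, $a_3$ successively so as to minimize $\tau$ on $E(\{0\})$, $E(\{0,a_1\})$ and $E(\{0,a_1,a_2\})$, and put $\tau_i=\tau(a_i)$.
These three sets decrease, so $\tau_1\leq\tau_2\leq\tau_3$, and (a)--(c) follow.

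Suppose then that $E(X)=\emptyset$ for some such~$X$. With $\delta(z)=\dist(z,X)$ we have $\delta(z)\leq|z|$ and
\begin{equation}\label{fail}
\delta(a)<10\tau(a)\quad\text{for all}\ a\in E .
\end{equation}
Call $z$ \emph{regular} if $t/3\leq|z|\leq r$ and $\delta(z)\geq|z|^2/(100r)$. We contradict~\eqref{large} in three steps.

\smallskip
\emph{Step 1. With $H=3^{6000}$, every regular point $z$ satisfies}
\begin{equation}\label{chain}
\max_{\Db(z,4\delta(z))}u\leq H(u(z)+N).
\end{equation}
Put $d=\delta(z)$. Of the four circles around $z$ with radii $4d$, $5d$, $6d$, $7d$, at least one has distance at least $d/2$ from~$X$.
Each disk $D(x,d/2)$ with $x\in X$ subtends an angle at most $\pi/3$ at~$z$. So some segment from $z$ to this circle also has distance at least $d/2$ from~$X$.
Let $\Gamma$ be the union of the circle and the segment, and let $\zeta\in\Gamma$. We show that
\begin{equation}\label{local}
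u+N\leq3(u(\zeta)+N)\quad\text{on}\ \Db(\zeta,d/200).
\end{equation}
If $u>0$ in $D(\zeta,d/100)$, then $u$ is harmonic there and~\eqref{local} follows from Harnack's inequality.
Otherwise there exists $a\in D(\zeta,d/100)$ with $u(a)=0$. Since $0\in X$ we have $|\zeta|\geq d/2$ and thus $|z|\leq|\zeta|+7d\leq15|\zeta|$. Also $|\zeta|\leq 8|z|$.
Hence $|z|/20\leq|a|\leq9|z|$, so that $a\in E$. As $\delta(a)>d/5$, we obtain $\tau(a)>d/50$ from~\eqref{fail}. On the other hand, since $z$ is regular,
\[
10^{-6}\frac{|a|^2}r\leq81\cdot10^{-6}\frac{|z|^2}{r}\leq81\cdot10^{-4}d<\frac d{50}.
\]
By the definition of $\tau$ we therefore have $u<N$ in $D(a,d/50)$. This disk contains $\Db(\zeta,d/200)$, so~\eqref{local} holds again.

Every point of the circle can be joined to $z$ by a path in $\Gamma$ of length less than $30d$. Applying~\eqref{local} $6000$ times and using the maximum principle, we obtain~\eqref{chain}.

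\smallskip
\emph{Step 2. The set of regular points has $\nu$-measure at most $3HN$.}

For $x\in X$ let $F_x$ be the compact set of regular points $z$ with $u(z)=0$ and $\delta(z)=|z-x|$. These sets cover the regular points in the support of~$\nu$.
If $F_x\neq\emptyset$, choose $z\in F_x$ for which $d=\delta(z)$ is maximal. Then $F_x\subset\Db(x,d)$, and $u\leq HN$ on $\Db(x,3d)$ by~\eqref{chain}.
Now~\eqref{jensen2} gives $\nu(F_x)\leq HN$.

\smallskip
\emph{Step 3. The remaining points.}

Let $x_1,\dots,x_l$, where $0\leq l\leq2$, be the points of $X$ with $2t/3\leq|x_i|\leq2r$, in order of non-decreasing modulus. Put
\[
\Delta_i=\Db\!\left(x_i,\frac{|x_i|^2}{50r}\right)\quad\text{and}\quad J_i=\nu(\Delta_i)\log\frac{25r}{|x_i|}.
\]
If $t<|z|\leq r$ and $z$ is not regular, then $|z-x|<|z|^2/(100r)\leq|z|/100$ for some $x\in X$. It follows that $z$ lies in one of the~$\Delta_i$.

Fix $i$ and choose $x'$ with $X\subset\{0,x_i,x'\}$. The points $z$ with $|z|=|x_i|/2$ and $\re(z\overline{x'})\leq0$ fill at least a half circle.
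They satisfy $\delta(z)=|z|$ and are thus regular. Since $u\geq0$, one of them satisfies $u(z)\leq2T(|x_i|/2,h)$.
Moreover, $\Db(z,4\delta(z))\supset\Db(x_i,|x_i|/2)$. So~\eqref{chain} and~\eqref{jensen2} yield
\begin{equation}\label{Ji}
J_i\leq H\bigl(2T(|x_i|/2,h)+N\bigr).
\end{equation}

Put $P=T(t,h)+(1+3H)N\log(r/t)$ and note that $P\geq N$. We split the integral in~\eqref{jensen1} into the contributions of $\Db(0,t)$, of the regular points and of the~$\Delta_i$.
Since $|z|\geq|x_i|/2$ on~$\Delta_i$, we find that
\[
T(s,h)\leq P+\sum_{i\colon|x_i|<2s}J_i\quad\text{for}\ t\leq s\leq r .
\]
For $s<t$ this holds because $T(s,h)$ is non-decreasing. Together with~\eqref{Ji} it gives first $J_1\leq3HP$ and then $J_2\leq H(3P+2J_1)\leq9H^2P$, as far as these terms occur.
Hence $T(r,h)\leq13H^2P$, which contradicts~\eqref{large} if $C_1=52H^3$.
\end{proof}

We say that a triple $W$ is \emph{$s$-admissible} if $W\subset\Db(0,s)$ and $\diam W\geq1/s$. The preceding lemmas allow us to pull back admissible triples.

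\begin{lemma}\label{step}
There is an absolute constant $C\geq10^6$ with the following property. Let $g$ be entire, $t\geq10^5$, $r\geq40t$, $s\geq1$ and $N\geq C$.
Suppose that $\diam g(\Db(0,t))\geq2$ and
\begin{equation}\label{hyp}
\max\left\{\log(3M(7t,g)),\ \frac{\log s}{\log r}\right\}\leq N\leq\frac{\log M(r/26,g)}{C\log r}.
\end{equation}
Then for every $s$-admissible triple $W$ there is an $r$-admissible triple $Z$ with $g(Z)\subset W$ such that, for all $z\in Z$,
\begin{equation}\label{concl}
|z|\geq\frac t{100},\quad\sigma(z,Z)\geq\frac{|z|^2}{Cr}\quad\text{and}\quad|g'(z)|\geq\frac NC\,\frac{\sigma(g(z),W)}{\sigma(z,Z)} .
\end{equation}
\end{lemma}

\begin{proof}
We take $C=\max\{12C_1+3,6K,10^6\}$. Let $w_0\in W$ and $h=(g-w_0)/\diam W$. We check the hypotheses of Lemma~\ref{disks} with $r'=r/13$ in place of~$r$. Clearly $r'\geq et$.

Since $\diam g(\Db(0,t))\geq2$, we have $M(7t,g)\geq1$ and there exists $\xi\in\Db(0,t)$ with $|g(\xi)-w_0|\geq1$. For $|z|\leq7t$ it follows that
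\[
|g(z)-w_0|\leq|g(\xi)-w_0|+2M(7t,g)\leq e^N|g(\xi)-w_0|,
\]
so that $u=\log^+|h|$ satisfies $u(z)\leq u(\xi)+N$. Applying~\eqref{jensen2} with center $\xi$ and radii $2t$ and $6t$, we get
$\nu(\Db(0,t))\leq\nu(\Db(\xi,2t))\leq N$.

As $W$ is $s$-admissible, $|h|\leq s(|g|+s)$ and $|g|\leq s+2s|h|$. The first inequality and~\eqref{hyp} give $T(t,h)\leq N+2\log s\leq3N\log r$ and hence
\[
T(t,h)+N\log\frac{r'}t\leq4N\log r .
\]
The second one gives
\[
CN\log r\leq\log M(r'/2,g)\leq\log(3s)+3T(r',h)\leq2N\log r+3T(r',h),
\]
so that $T(r',h)>4C_1N\log r$. Thus Lemma~\ref{disks} applies and yields $a_i$ and $\tau_i$ for $i=1,2,3$.

By Lemma~\ref{gradient} there exists $b_i\in D(a_i,3\tau_i)$ with $\tau_ih^\#(b_i)\geq N/6\geq K$. By Lemma~\ref{three} there exists $z_i\in D(a_i,4\tau_i)$ with
\[
g(z_i)\in W\quad\text{and}\quad|g'(z_i)|\geq\frac{N}{6K\tau_i}\,\sigma(g(z_i),W).
\]
Let $Z=\{z_1,z_2,z_3\}$. Property~(c) shows that $Z$ is a triple with $\sigma(z_i,Z)\geq2\tau_i$. This gives the last inequality in~\eqref{concl}.
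By~(b) we have $3|a_i|/5\leq|z_i|\leq7|a_i|/5$. Hence $t/100\leq|z_i|\leq13r'=r$ and
\[
\sigma(z_i,Z)\geq2\cdot10^{-6}\frac{|a_i|^2}{r'}\geq10^{-6}\frac{|z_i|^2}r\geq\frac1r .
\]
So the other two inequalities hold as well, and $Z$ is $r$-admissible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $C$ be as in Lemma~\ref{step} and put
\[
c=\frac1{C^2}\quad\text{and}\quad N_p(r)=\frac{\log M^p(cr,f)}{C\log r}.
\]
The factors of the product in~\eqref{mainineq} are then $N_{p_j}(r_j)/C$.

We first show that Lemma~\ref{step} applies to all iterates of~$f$. Choose $t^*\geq\max\{10^5,2R_1\}$ such that $\Db(0,t^*/4)$ contains a periodic orbit.
Let $t\geq t^*$ and $p\in\N$. By Lemma~\ref{maxmod} we have $M(t,f^p)\geq t^*/2$, and so $\diam f^p(\Db(0,t))\geq2$.
For $cr\geq7t$, the monotonicity of $\log M^{p-1}(x,f)/\log x$ gives
\[
N_p(r)\geq\frac{\log M(cr,f)}{C\log r\,\log M(7t,f)}\,\log M^p(7t,f).
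\]
The fraction on the right is independent of $p$ and tends to $\infty$ with~$r$. Choose $r^*(t)\geq7t/c$ such that it is at least $C$ for $r\geq r^*(t)$.
For these $r$ and all $p$ we have
\[
N_p(r)\geq C\log M^p(7t,f)\geq\max\{C,\log(3M(7t,f^p))\}
\]
and, by Lemma~\ref{maxmod}, $M^p(cr,f)\leq M(2cr,f^p)\leq M(r/26,f^p)$. Consequently, the hypotheses of Lemma~\ref{step} hold for $g=f^p$ and $N=N_p(r)$ whenever
\begin{equation}\label{range}
t\geq t^*,\quad r\geq r^*(t)\quad\text{and}\quad1\leq s\leq M^p(cr,f)^c .
\end{equation}
Let $R\geq r^*(t^*)$ be so large that $J(f)$ contains an $R$-admissible triple~$W^*$. This triple is $s$-admissible for all $s\geq R$.

Next we choose~$m$. Let $b\in U$ be a repelling periodic point and let $\Db(b,\tau)\subset U$.
If $W$ is an $R$-admissible triple, $w_0\in W$ and $h=(f^m-w_0)/\diam W$, then
\[
h^\#(b)\geq\frac{|(f^m)'(b)|}{R\left(4R^2+(|f^m(b)|+R)^2\right)} .
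\]
The right hand side tends to $\infty$ with~$m$. By Lemma~\ref{three} we can thus fix $m$ such that for every $R$-admissible triple $W$ there exists $\zeta\in D(b,\tau)$ with
\begin{equation}\label{start}
f^m(\zeta)\in W\quad\text{and}\quad|(f^m)'(\zeta)|\geq2C\sigma(f^m(\zeta),W).
\end{equation}

Now let $(p_k)$ and $(r_k)$ be given. Let $t_k$ be the largest of the numbers $t^*,t^*+1,t^*+2,\dots$ for which $r^*(t_k)\leq r_k$. Then $t_k\to\infty$ if $r_k\to\infty$.
Fix $l\in\N$ and put $Z_{l+1}=W^*$. For $k=l,l-1,\dots,0$ we apply Lemma~\ref{step} with
\[
g=f^{p_k},\quad t=t_k,\quad r=r_k,\quad s=r_{k+1},\quad N=N_{p_k}(r_k),\quad W=Z_{k+1},
\]
as we may by~\eqref{adm} and~\eqref{range}, and obtain an $r_k$-admissible triple~$Z_k$. Choose $\zeta_l\in D(b,\tau)$ according to~\eqref{start} with $W=Z_0$.
Then $z_k=f^{n_k}(\zeta_l)\in Z_k$ for $0\leq k\leq l+1$. In particular, $\zeta_l\in J(f)$.

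When we apply the chain rule, the quotients in~\eqref{concl} telescope. For $0\leq k\leq l$ we obtain
\[
|(f^{n_k})'(\zeta_l)|\geq2C\sigma(z_k,Z_k)\prod_{j=0}^{k-1}\frac{N_{p_j}(r_j)}C\geq\frac{2|z_k|^2}{r_k}\prod_{j=0}^{k-1}\frac{N_{p_j}(r_j)}C .
\]
Since $2|z_k|^2\geq1+|z_k|^2$, the point $z=\zeta_l$ satisfies~\eqref{mainineq} and $t_k/100\leq|f^{n_k}(z)|\leq r_k$ for $0\leq k\leq l$.
These are closed conditions on~$z$. So any limit point of $(\zeta_l)$ satisfies them for all~$k$, and it lies in $\Db(b,\tau)\cap J(f)$.
\end{proof}

\section{Proof of Theorems~\ref{general}--\ref{slow} and Corollary~\ref{generic}}\label{consequences}
Let $U$ be an open set meeting $J(f)$. Let $R\geq e$ be so large that Theorem~\ref{main} applies and $\Phi(r)\geq e$ for $r\geq R$, and let $m$ be as in that theorem.
Since $\log\Phi\leq\Phi-1$, we have
\[
r\Phi(r)\leq r^{\Phi(r)}=M(cr,f)^c\quad\text{for}\ r\geq R .
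\]
So~\eqref{adm} holds with $p_k=1$ if $r_0=R$ and $r_k\leq r_{k+1}\leq r_k\Phi(r_k)$.

Put $\varphi(x)=\log\Phi(e^x)$. Given numbers $\varepsilon_k\in(0,1/2]$, define
\begin{equation}\label{rec}
x_0=\log R\quad\text{and}\quad x_{k+1}=x_k+(1-\varepsilon_k)\varphi(x_k).
\end{equation}
Then $x_k\to\infty$. Theorem~\ref{main} with $r_k=e^{x_k}$ yields $z\in U\cap J(f)\cap I(f)$ such that, for all~$k$,
\begin{equation}\label{gain}
\log (f^{m+k})^\#(z)\geq\sum_{j=0}^{k-1}\varphi(x_j)-x_k=\sum_{j=0}^{k-1}\varepsilon_j\varphi(x_j)-x_0 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{general}]
Take $\varepsilon_k=1/2$. Then $e^{x_k}=\Psi^k(R)$, and the right hand side of~\eqref{gain} equals $x_k-2x_0$.
Since $x_k-x_{k-1}\to\infty$, this is at least $x_{k-1}$ for large~$k$, which gives the stated bound with $m+1$ in place of~$m$.
Moreover, $x_k/k\to\infty$, so $\chi(f,z)=\infty$. By Marty's theorem every point with $\chi(f,z)=\infty$ lies in $J(f)$.
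\end{proof}

\begin{proof}[Proof of Theorem~\ref{order}]
For $\lambda(f)=0$ the assertion follows from Theorem~\ref{general}. For $0<\lambda(f)\leq\infty$ take $\varepsilon_k=1/(k+2)$.
By~\eqref{Phi} we have $\liminf_{x\to\infty}\varphi(x)/x=\lambda(f)$. So if $0<\kappa<\lambda(f)$, then $\varphi(x_k)\geq\kappa x_k$ and $x_{k+1}\geq(1+\kappa)x_k$ for large~$k$.
Keeping only the last term of the sum in~\eqref{gain}, we find a constant $\gamma>0$ with
\[
\log (f^{m+k+1})^\#(z)\geq\gamma\,\frac{(1+\kappa)^k}{k+2}-x_0
\]
for large~$k$. Since $z$ does not depend on $\kappa$, both~\eqref{old2} and $\chi(f,z)=\infty$ follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{series}]
We may assume that $y_n\geq1$. By~\eqref{sum} there are positive numbers $\omega_k\to\infty$ such that the numbers
\[
\varepsilon_k=\min\left\{\frac12,\ \frac{\omega_k\,y_{m+k+1}}{(1+\rho)^k}\right\}
\]
have a finite sum. By~\eqref{type} we have $\varphi(x)\geq\rho x-2\log x\geq\rho x/2$ for large~$x$.
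So~\eqref{rec} shows that $x_k$ grows at least geometrically and that
\[
\frac{x_{k+1}}{x_k}\geq1+\rho-\rho\varepsilon_k-\frac{2\log x_k}{x_k}
\]
for large~$k$. The last two terms are summable. Hence $x_k\geq\gamma(1+\rho)^k$ for some $\gamma>0$, and~\eqref{gain} gives
\[
\log (f^{m+k+1})^\#(z)\geq\varepsilon_k\varphi(x_k)-x_0\geq\frac{\gamma\rho}2\,\omega_k\,y_{m+k+1}-x_0\geq y_{m+k+1}
\]
for large~$k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{slow}]
We apply Theorem~\ref{main} with $p_k=1$ and $r_k=Re^k$. By~\eqref{logtype} there exists $\gamma>0$ with $\Phi(r_j)\geq\gamma(j+1)^{\alpha-1}$ for all~$j$.
We obtain $z\in U\cap J(f)\cap I(f)$ with
\[
(f^{m+k})^\#(z)\geq\frac1R\left(\frac\gamma e\right)^k(k!)^{\alpha-1}
\]
for all~$k$. Since $\log k!\sim k\log k$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{generic}]
We may assume that $R$ is large. We apply Theorem~\ref{main} with $R/c$ in place of~$R$, and again denote the resulting integer by~$m$.
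For $n>m$ take $p_k=n-m$ and $r_k=R/c$ for all~$k$. The case $k=1$ of~\eqref{mainineq} gives $z\in U\cap J(f)$ with
\begin{equation}\label{k1}
(f^n)^\#(z)\geq\frac{c^2\log M^{n-m}(R,f)}{R\log(R/c)}>\log M^{n-m-1}(R,f),
\end{equation}
where the second inequality holds for large $n$ because $\log M(r,f)/\log r\to\infty$. Since $m_n\to\infty$, it follows that for each $l$ the relatively open set
\[
\bigcup_{n\geq l}\left\{z\in J(f)\colon(f^n)^\#(z)>\log M^{n-m_n}(R,f)\right\}
\]
meets~$U$. These sets are therefore dense in $J(f)$, and their intersection is residual.
\end{proof}

\section{Proof of Theorems~\ref{ex1} and~\ref{ex2}}\label{examples}
As in~\cite[Section~7]{BYZ}, the upper bounds come from estimates of the logarithmic derivative. For an entire function $f$ put
\[
\LD f(z)=|f'(z)|\frac{1+|z|}{1+|f(z)|}.
\]
Then $\LD(f\circ g)(z)=\LD f(g(z))\,\LD g(z)$. Given $z\in\C$, we write in this section
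\[
z_n=f^n(z),\quad x_n=\log(1+|z_n|)\quad\text{and}\quad y_n=\log(f^n)^\#(z)\in[-\infty,\infty).
\]
Since $(1+|z_n|)^2\leq2(1+|z_n|^2)$, we have
\begin{equation}\label{upper}
x_n+y_n\leq\log2+\sum_{j=0}^{n-1}\log\LD f(z_j).
\end{equation}
Our examples have zeros of such high multiplicity that the function is small wherever its logarithmic derivative is exceptionally large.

\begin{lemma}\label{product}
Let $a_k\geq1$ and $q_k\in\N$ satisfy $\sum_{k=1}^\infty q_k/a_k<\infty$, and put
\[
F(z)=\prod_{k=1}^\infty\left(1-\frac z{a_k}\right)^{q_k}\quad\text{and}\quad Q(r)=\sum_{k=1}^\infty q_k\min\left\{1,\frac r{a_k}\right\}.
\]
If $\log M(2a_k,F)=O(q_k)$, then $\LD F(z)/Q(1+|z|)$ is bounded in~$\C$.
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{MF}
\log M(r,F)=\sum_{k=1}^\infty q_k\log\left(1+\frac r{a_k}\right).
\end{equation}
Choose $B>0$ with $\log M(2a_k,F)\leq Bq_k$ for all $k$, and put $\eta=e^{-B}/2$. On $\Db(a_k,2\eta a_k)$ we have $|F|\leq(2\eta)^{q_k}M(2a_k,F)\leq1$.
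So if $|z-a_k|\leq\eta a_k$ for some~$k$, then Cauchy's estimate gives $\LD F(z)\leq3/\eta$, while $Q(1+|z|)\geq Q(1)>0$.
Otherwise $\max\{a_k,1+|z|\}\leq2a_k+|z-a_k|\leq3|z-a_k|/\eta$ for all~$k$, and
\[
\LD F(z)\leq(1+|z|)\left|\frac{F'(z)}{F(z)}\right|\leq\sum_{k=1}^\infty q_k\frac{1+|z|}{|z-a_k|}\leq\frac3\eta\,Q(1+|z|).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ex1}]
Choose an integer $d>\rho$ and put $\kappa=\rho/d$, $q_k=2^k$ and $a_k=2^{k/\kappa}$. Splitting the sums according to whether $a_k\leq r$ or $a_k>r$, we see that
$r^{-\kappa}\log M(r,F)$ and $r^{-\kappa}Q(r)$ lie between positive constants for $r\geq1$. In particular, Lemma~\ref{product} applies.
The function $f(z)=F(z^d)$ has the required growth. Since $\LD g\leq2d$ for $g(z)=z^d$, there exists $B\geq1$ such that
\begin{equation}\label{fbounds}
2\LD f(z)\leq e^B(1+|z|)^\rho\quad\text{and}\quad\log(1+|f(z)|)\leq B(1+|z|)^\rho
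\end{equation}
for all $z\in\C$. Put $L_n=\sum_{j=0}^{n-1}(\rho x_j+B)$, so that $L_n\geq Bn$. By~\eqref{upper} we have $x_n+y_n\leq L_n$ for $n\geq1$, and hence
\begin{equation}\label{Lrec}
L_{n+1}=L_n+\rho x_n+B\leq(1+\rho)L_n-\rho y_n+B .
\end{equation}

Suppose that $\underline\chi(f,z)>-\infty$. Then all $y_n$ are finite and $y_n/n$ is bounded below. By~\eqref{Lrec},
\[
\frac{\rho y_n}{(1+\rho)^{n+1}}\leq\frac{L_n}{(1+\rho)^n}-\frac{L_{n+1}}{(1+\rho)^{n+1}}+\frac B{(1+\rho)^{n+1}} .
\]
So the partial sums of $\sum y_n(1+\rho)^{-n}$ are bounded above. The negative terms have a finite sum, and (a) follows.

To prove (b) we may assume that $y_n\geq0$ for infinitely many~$n$. By~\eqref{fbounds} we have $x_n\leq B\exp(\rho x_{n-1})\leq B\exp(L_n-L_{n-1})$.
Thus $L_{n+1}=o(\exp L_n)$. If $n$ is large and $y_n\geq0$, then~\eqref{Lrec} even gives
\[
L_{n+1}\leq(2+\rho)L_n\leq\exp L_{n-1}.
\]
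Let $j_n$ be the least integer $j\geq0$ with $L_n\leq\exp^j(1)$, where $\exp^j$ is the $j$-th iterate of the exponential function.
We have shown that $j_{n+1}\leq j_n+1$ for all large $n$ and that $j_{n+1}\leq j_{n-1}+1$ for infinitely many~$n$. Hence $n-j_n\to\infty$, while
\[
(f^n)^\#(z)\leq\exp L_n\leq\exp^{j_n+1}(1).
\]
On the other hand, $f$ satisfies~\eqref{type}. So the numbers $v_n=\min\{1,\rho/2\}\log M^n(R,f)$ satisfy $v_{n+1}\geq\exp v_n$ for large~$n$.
It follows that $\log M^n(R,f)\geq\exp^{n-l}(1)$ for some $l$ and all large~$n$. This proves~(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ex2}]
Put
\[
\ell_k=\exp\left(\left(\frac{\alpha}{\alpha-1}\right)^k\right),\quad a_k=\exp\ell_k\quad\text{and}\quad q_k=\lceil\ell_k^\alpha\rceil ,
\]
and note that $\ell_k^\alpha=\ell_{k+1}^{\alpha-1}$. Let $f$ be the product $F$ from Lemma~\ref{product}.

Let $a_k\leq r\leq a_{k+1}$. If $r\leq a_k^2$, then the $k$-th term in~\eqref{MF} is at least $q_k\log2\geq2^{-\alpha}(\log r)^\alpha\log2$.
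If $r\geq a_k^2$, it is at least $\frac12\ell_{k+1}^{\alpha-1}\log r\geq\frac12(\log r)^\alpha$. Thus~\eqref{logtype} holds.

We have $\sum_{j\leq k}q_j=O(q_k)$. Since $\sum_jq_j/\sqrt{a_j}<\infty$, we also have $\sum_{j>k}q_j/a_j=O(1/\sqrt{a_{k+1}})$.
As $2a_k\leq\sqrt{a_{k+1}}$ for large~$k$, it follows that
\[
\log M(2a_k,f)=O(q_{k-1}\ell_k)+O(q_k)=O(q_k)\quad\text{and}\quad Q(\sqrt{a_{k+1}})=O(q_k).
\]
By Lemma~\ref{product} there exists $B\geq 1$ such that $2\LD f(z)\leq Bq_k$ whenever $\log(1+|z|)\leq\ell_{k+1}/2$.

Now let $z\in\C$. If the orbit of $z$ is bounded, then $y_n/n$ is bounded above. So we may assume that it is unbounded, and also that $y_n\geq0$ for large~$n$.
Let $n=n(k)$ be the first index with $x_n>\ell_{k+1}/2$. Then $n(k)\to\infty$, and for large $k$ we deduce from~\eqref{upper} that
\[
\frac{\ell_{k+1}}2+y_n\leq n\log(Bq_k)=(\alpha-1+o(1))\,n\log\ell_{k+1}.
\]
Dropping $y_n$ on the left, we see that $\log\ell_{k+1}\leq(1+o(1))\log n$. Dropping $\ell_{k+1}/2$ instead, we then obtain $y_n\leq(\alpha-1+o(1))\,n\log n$ for $n=n(k)$ as $k\to\infty$.
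\end{proof}

\begin{remark}\label{rem}
For $f(z)=\exp(e^z)$ we have $\LD f(z)\leq(1+|z|)e^{|z|}$ and $\log M(r,f)=e^r$. With $r_j=2+|f^j(z)|$, inequality~\eqref{upper} therefore gives
\[
(f^n)^\#(z)\leq\frac4{r_n}\prod_{j=0}^{n-1}\frac{\log M(2r_j,f)}{\log r_j}
\]
for all $z$ and~$n$. Up to the constants, this is the reverse of~\eqref{mainineq} with $p_k=1$.

All our sharpness statements concern classes of functions with given growth. For an individual function the spherical derivatives may grow faster.
We have not tried to optimize~$c$, and we do not know whether the exponent $c$ in~\eqref{adm} can be replaced by~$1$.
\end{remark}

\end{document}
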